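\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THE}{Theorem}
\newtheorem*{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\theoremstyle{definition}
\newtheorem*{DEF}{Definition}
\newtheorem{REM}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\hr{\hat{\rho}}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\ii{{\rm i}}
\def\cA{{\mathcal A}}
\def\TT{{\bf T}}
\def\bD{{\bf D}}
\def\bH{{\bf H}}
\def\bJ{{\bf J}}
\def\bM{{\bf M}}
\def\bR{{\bf R}}
\def\br{{\bf r}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\Un{{\bf 1}}
\def\elaw{\stackrel{d}{=}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{On the law of two-sided homogeneous stable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a stable L\'evy process starting from one, and let $V(x)$ equal $ax^q$ for $x>0$ and $b|x|^q$ for $x<0$. Letemplier and Simon found the law of the integral of $V(L)$ up to the first crossing of zero. We remove this killing and find the law of the integral up to the first hitting time of zero, or over the whole time axis when points are polar. More generally, the process may survive each downward crossing with any given probability. In all cases the integral is an explicit quotient of infinite Beta products, multiplied by an independent variable whose density is made of four double sine functions. The proof solves a $2\times2$ difference equation for the Mellin transform. We deduce the joint law of the positive and negative functionals at an inverse local time, and an arcsine law which does not depend on the asymmetry of $L$. We also show that both implications fail in the conjecture of Letemplier and Simon on the infinite divisibility of the first passage time.
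\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Consider a strictly stable L\'evy process $L$ with index $\a\in(0,2)$, positivity parameter $\rho=1-\hr$ and $L_0=1$, normalized by
$$\log\esp[e^{\ii\lambda(L_1-1)}]\;=\;-|\lambda|^\a e^{\ii\pi\a(1/2-\rho)\,{\rm sgn}(\lambda)}.$$
Its L\'evy density is $\pi^{-1}\Ga(1+\a)|x|^{-1-\a}$ times $\sin(\pi\a\rho)$ for $x>0$, and times $\sin(\pi\a\hr)$ for $x<0$. For $q\in\rl$, set $\b=|\a+q|$ and
$$T=\inf\{t>0,\ L_t<0\},\qquad \cA(\a,\rho,q)=\int_0^TL_t^q\,dt.$$
Factors in a product or a quotient of random variables are always taken independent. We write ${\bf B}_{x,z}$ for a Beta variable and
$$\TT(x,y,z)=\prod_{n\ge0}\frac{x+ny+z}{x+ny}\,{\bf B}_{x+ny,z},$$
with ${\bf B}_{x,0}=\TT(x,y,0)=1$. This product has finite moments of every order larger than $-x$. Building on Kuznetsov and Pardo \cite{KP}, Letemplier and Simon \cite{LS} proved that whenever $\cA(\a,\rho,q)$ is finite,
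\begin{equation}\label{LS1}
\cA(\a,\rho,q)\;\elaw\;\frac{\Ga(1+q+\a\rho)\Ga(\a\hr)}{\Ga(1+\b)\Ga(\a)}\times\frac{\TT\big(1,\frac1\b,\frac{1-\a\hr}\b\big)}{\TT\big(\frac{\a\hr}\b,\frac1\b,\frac{\a\rho}\b\big)}
\end{equation}
if $q>-\a$, and
\begin{equation}\label{LS2}
\cA(\a,\rho,q)\;\elaw\;\frac{\Ga(1-q-\a\rho)\Ga(1-\a\hr)}{\b\,\Ga(-q)}\times\frac{{\bf B}_{1,\frac{\a\hr}\b}\times\TT\big(\frac{-q}\b,\frac1\b,\frac{1-\a\rho}\b\big)}{\TT\big(\frac{1-\a\hr}\b,\frac1\b,\frac{\a\hr}\b\big)}
\end{equation}
if $q<-\a$. This includes the processes with one-sided jumps.

These identities describe the path only until its first change of sign. Suppose from now on that $L$ has jumps of both signs and that $q\neq-\a$; the remaining cases are dealt with in Section \ref{Boundary}. Then $L$ jumps over the origin infinitely often before
$$\tau=\inf\{t>0,\ L_t=0\},$$
which is finite if and only if $\a>1$. The successive times $T=T_1<T_2<\cdots$ of the downward crossings increase to $T_\infty=\tau$; see \cite{CPR,KKPW}. The general positive function of degree $q$ on $\rl\setminus\{0\}$ is
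$$V(x)=a\,x^q\,\Un_{\{x>0\}}+b\,|x|^q\,\Un_{\{x<0\}},\qquad a,b>0.$$
For $\theta\in[0,1]$, let $N\in\{1,2,\ldots,\infty\}$ be independent of $L$ with $\pb[N>n]=\theta^n$. We study
$$\cA_\theta\;=\;\int_0^{T_N}V(L_t)\,dt.$$
At one end, $\cA_0=a\,\cA(\a,\rho,q)$ is the variable of \cite{LS}. At the other end,
$$\cA_1=\int_0^\tau V(L_t)\,dt$$
involves no killing at all. In between, the law of $\cA_\theta$ is the generating function of the laws of the integrals up to $T_n$, $n\ge1$.

The variable $\cA_1$ is the exponential functional of a Markov additive process \cite{CPR}, not of a L\'evy process. Its Mellin transform obeys a matrix recurrence, to which the general solution of the scalar recurrence by Patie and Savov \cite{PS} does not apply. As far as we know, its law has been found in two situations. The first is $q=0$, $a=b$, where Kuznetsov, Kyprianou, Pardo and Watson \cite{KKPW} computed the Mellin transform of $\tau$. The second is when the problem reduces to a single L\'evy process, namely for $b=0$ by censoring, and for $\rho=1/2$, $a=b$ by taking the modulus. These cases are covered by \cite{KP} and by Kyprianou, Pardo and Watson \cite{KPW}. We treat here all values of the parameters.

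Let $S$ be the double sine function with periods $1$ and $\b$. It is the meromorphic continuation of
$$S(z)=\exp\int_0^\infty\left(\frac{\sinh((2z-1-\b)x)}{2\sinh(x)\sinh(\b x)}-\frac{2z-1-\b}{2\b x}\right)\frac{dx}x,\qquad 0<\Re z<1+\b.$$

\begin{DEF}
For $0<d<1+\b$, the double sine kernel of order $d$ is the function
$$K_d(t)=\frac1{S\big(\frac d2+\frac{\ii t}{2\pi}\big)\,S\big(\frac d2-\frac{\ii t}{2\pi}\big)},$$
which is even and positive on $\rl$.
\end{DEF}

To treat both signs of $\a+q$ at once, put
\begin{equation}\label{munu}
(\mu,\nu)=(\a\hr,\a\rho)\ \text{ if }q>-\a,\qquad(\mu,\nu)=(1-\a\hr,1-\a\rho)\ \text{ if }q<-\a.
\end{equation}
Both numbers lie in $(0,1)$. For $\theta\in(0,1]$, there is a unique pair $0\le\nu'<\mu'\le1$ such that
\begin{equation}\label{prime}
\mu'+\nu'=\mu+\nu,\qquad\sin(\pi\mu')\sin(\pi\nu')=(1-\theta)\sin(\pi\mu)\sin(\pi\nu),
\end{equation}
because $2\sin(\pi\mu')\sin(\pi\nu')=\cos\pi(\mu'-\nu')-\cos\pi(\mu+\nu)$. Let $\rho'$ be the positivity parameter which corresponds to $(\mu',\nu')$ through \eqref{munu}. Set
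$$u=\mu'-\mu,\qquad v=\mu'-\nu,\qquad\g=\frac{\nu'}\b,\qquad\kappa=\frac{2+\b-\mu-\nu}{2\b},$$
so that $u,v\in(0,1)$, and introduce the two functions
\begin{align*}
p_+(t)&=e^{\kappa t}\,K_u(t-\log a)\,K_{v+\b}(t-\log b),\\
p_-(t)&=e^{\kappa t}\,K_{u+\b}(t-\log a)\,K_v(t-\log b).
\end{align*}

\begin{THE}
Let $\theta\in(0,1]$. If $\theta=1$ and $(\a-1)(\a+q)\le0$, then $\cA_\theta=+\infty$ a.s. In all other cases,
$$\cA_\theta\;\elaw\;\cA(\a,\rho',q)\times{\bf Y},$$
where the first factor is given by \eqref{LS1} or \eqref{LS2}, and the law of ${\bf Y}$ is as follows.

\smallskip
{\em (a)} If $\theta=1$, then $\rho'=1-1/\a$ for $\a>1$, and $\rho'=1$ for $\a<1$. The density of $\log{\bf Y}$ is $p_+(t)/{\mathcal Z}$, with
$${\mathcal Z}=\frac{2\pi\sqrt\b\,S(\omega)}{S(u)S(v+\b)}\;a^{\frac{v+\b}{2\b}}\,b^{\frac u{2\b}}\,K_\omega\Big(\log\frac ab\Big),$$
where $\omega=u+v+\b$ equals $2+q$ for $\a>1$ and $-q$ for $\a<1$.

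\smallskip
{\em (b)} If $\theta<1$, the density of $\log{\bf Y}$ is proportional to $(1+c\,e^{-t/\b})\,p_+(t)$, with
$$c=\int_\rl e^{-t}p_-(t)\,dt\;\Big/\int_\rl e^{-t-t/\b}p_-(t)\,dt.$$
\end{THE}

If $\mu\ge\nu$ and $\theta\to0$, then $\rho'\to\rho$, $u\to0$ and ${\bf Y}$ concentrates at $a$, so that the Theorem degenerates into the result of \cite{LS}. In Part (a), the first factor is the functional of a process without negative jumps. It is a single Beta product or the inverse of one, and all the dependence on $(\rho,a,b)$ is carried by ${\bf Y}$. In Part (b) we have no closed form for the two constants, which are left as explicit integrals.

The idea of dividing by a one-sided functional comes from the factorizations of $T$ by Graczyk and Jakubowski \cite{GJ} and of $\tau$ by Letemplier and Simon \cite{LS1}. After this division, the matrix recurrence has trigonometric coefficients. For $q=0$, $a=b$ and $\theta=1$ it has the elementary solution of \cite{KKPW}. We observe that in general it is solved by the Laplace transforms of $p_+$ and $p_-$. Integrals of this kind are known to satisfy second order difference equations from the theory of hyperbolic hypergeometric functions, see Ruijsenaars \cite{Ru}. The kernels $K_d$ appear in the work of Kuznetsov and Kwa\'snicki \cite{KK} on stable processes killed at $T$.

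We now give some consequences of Part (a). For even powers, the special functions disappear.

\begin{COR}\label{Even}
Let $\a>1$, let $n\ge0$ be an integer and $\b=\a+2n$. Then
$$\int_0^\tau L_t^{2n}\,dt\;\elaw\;\frac{{\bf Y}}{\b\,\Ga(\a)\,\TT\big(\frac1\b,\frac1\b,\frac{\a-1}\b\big)},$$
where ${\bf Y}$ has density proportional to
$$\frac{y^{1/\b}}{y^2+2y\cos(\pi\a\hr)+1}\;\prod_{j=1}^n\Big(y^{2/\b}-2y^{1/\b}\cos\frac{\pi(2j-1+\a\hr)}\b+1\Big).$$
\end{COR}

The case $n=0$ is the result of \cite{KKPW}, in the form given in \cite{LS1}. Next, write $\cA_1=a\cA^++b\cA^-$, where $\cA^\pm=\int_0^\tau|L_t|^q\Un_{\{\pm L_t>0\}}dt$. Since $a$ and $b$ are arbitrary, the Theorem determines the joint law of $(\cA^+,\cA^-)$. Weights of opposite signs can be reached explicitly, although here we obtain Mellin transforms and no factorization.

\begin{COR}\label{Signed}
Assume $(\a-1)(\a+q)>0$ and take the parameters of Part {\em (a)}. Let $X=\cA^+-b\cA^-$ with $b>0$, $b\ne1$, and $\ell=\log b+\ii\pi$. For $0<s<\g$,
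\begin{multline*}
\esp[X_+^s]+e^{\ii\pi s}\,\esp[X_-^s]\;=\;\esp[\cA(\a,\rho',q)^s]\;\frac{S(u)S(v+\b)\,e^{-\frac{u\ell}{2\b}}}{2\pi\sqrt\b\,S(\omega)K_\omega(\ell)}\\
\times\int_{{\mathcal C}_\ell}e^{(\kappa+s)t}K_u(t)K_{v+\b}(t-\ell)\,dt.
\end{multline*}
Here ${\mathcal C}_\ell$ runs from left to right and consists of the segment with endpoints $0$ and $\ell$, extended by two horizontal half-lines. The case $b=1$ is obtained by letting $b\to1$.
\end{COR}

Our last corollary concerns the process started from zero, with $\a>1$. Let $\sigma$ be the first time when its local time at zero, normalized as an occupation density, exceeds one. Set
$$Z^\pm=\int_0^\sigma|L_t|^q\,\Un_{\{\pm L_t>0\}}\,dt.$$

\begin{COR}\label{Arcsine}
Let $\a>1$, $q>-1$ and $\g=(\a-1)/(\a+q)$.

\smallskip
{\em (a)} For all $a,b>0$,
$$-\log\esp_0\big[e^{-aZ^+-bZ^-}\big]\;=\;C\,\frac{(ab)^{\g/2}}{K_{2+q}(\log(a/b))},$$
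where
$$C=\frac{\Ga(1-\g)\,S(\a-1)}{\sqrt\b\,S(\a\rho)S(\a\hr)}\;\esp[\cA(\a,1-1/\a,q)^{\g-1}].$$

{\em (b)} The variable $(Z^+/Z^-)^{1/(\a+q)}$ has density
$$\frac{\sin(\pi\g)}{\pi\g\,(y^2+2y\cos(\pi\g)+1)},\qquad y>0.$$
\end{COR}

Thus the asymmetry of $L$ affects $(Z^+,Z^-)$ only through a scale factor. For $q=0$ the exponent in (a) is proportional to $(a-b)/(a^{1/\a}-b^{1/\a})$, in agreement with Fitzsimmons and Getoor \cite{FG}. For Brownian motion $Z^+$ and $Z^-$ are independent, and such functionals were studied by Biane and Yor \cite{BY}. The symmetry of $Z^+-Z^-$ for every $\rho$ was observed by Simon \cite{Si}.

Finally, it is conjectured in \cite{LS} that $T$ is infinitely divisible if and only if $\a\ge1$. The following result, which is independent of the Theorem, disproves both implications. It does not describe the whole set of parameters for which $T$ is infinitely divisible.

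\begin{PROP}
{\em (a)} For every $\a\in[1,2)$, the variable $T$ is not infinitely divisible if $\rho>1-1/\a$ is close enough to $1-1/\a$.

{\em (b)} If $\a\le1/2\le\rho<1$, then $T$ is infinitely divisible.
\end{PROP}

\section{Proof of the Theorem}

\subsection{Preliminary facts on the double sine kernels}

We use the following standard properties of $S$, for which we refer to \cite{KK,Ru}. The function $S$ is real on the real axis, its zeros are the points $-j-k\b$ and its poles are the points $1+\b+j+k\b$, for integers $j,k\ge0$. Moreover,
\begin{equation}\label{S}
S(z+\b)=\frac{S(z)}{2\sin(\pi z)},\qquad S(z+1)=\frac{S(z)}{2\sin(\pi z/\b)},\qquad S(z)S(1+\b-z)=1.
\end{equation}
Hence the zeros and poles of $K_d$ are purely imaginary, and there are none in the strip $|\Im t|<\pi d$. From \eqref{S} we get
\begin{align}
K_{d+\b}(t\pm\ii\pi\b)&=2\sin\Big(\frac{\pi d\mp\ii t}2\Big)K_d(t),\label{R1}\\
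K_{d+1}(t\pm\ii\pi)&=2\sin\Big(\frac{\pi d\mp\ii t}{2\b}\Big)K_d(t).\label{R2}
\end{align}
With $k=1+\b-d$, one has
\begin{equation}\label{Asy}
|K_d(t)|\sim e^{-k|\Re t|/2\b}\qquad\text{as }|\Re t|\to\infty,
\end{equation}
uniformly for bounded $\Im t$. We shall also need the hyperbolic analogue of the Beta integral \cite{PT,Ru}. In our notation it reads
\begin{equation}\label{Fourier}
\hat K_d(s):=\int_\rl e^{st}K_d(t)\,dt=\frac{2\pi\sqrt\b}{S(d)\,S(\frac k2+\b s)\,S(\frac k2-\b s)},\qquad\b|\Re s|<\frac k2.
\end{equation}

\subsection{The potential operator}

Throughout, we write $z=(\a+q)s$ and $\Lambda(s)=\Ga(\a-z)\Ga(1+z)/\pi$. By the Lamperti transformation, $\int_0^TL_t^{z-\a}dt$ is the integral of $e^{z\xi_t}$ over the lifetime of a L\'evy process $\xi$, possibly killed. By \cite{CC} and Theorem 1 in \cite{KP}, see also Sections 2.3 and 2.4 in \cite{LS},
$$-\log\esp[e^{z\xi_1}]=\frac{\Ga(\a-z)\Ga(1+z)}{\Ga(\a\hr-z)\Ga(1-\a\hr+z)}=\Lambda(s)\sin\pi(\mu-\b s).$$
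The last equality holds for both signs of $\a+q$, thanks to \eqref{munu}. Therefore, for $\mu-1<\b\Re s<\mu$,
\begin{equation}\label{Green}
\esp_1\Big[\int_0^TL_t^{z-\a}dt\Big]=\frac1{\Lambda(s)\sin\pi(\mu-\b s)},\qquad\esp_1[|L_T|^z]=\frac{\sin(\pi\mu)}{\sin\pi(\mu-\b s)}.
\end{equation}
The first formula is also valid for processes with one-sided jumps. The second follows from the first by the compensation formula, since
$$\frac{\Ga(1+\a)\sin(\pi\a\hr)}\pi\int_0^\infty\frac{y^z\,dy}{(x+y)^{1+\a}}=\Lambda(s)\sin(\pi\mu)\,x^{z-\a}.$$
For the process started from $-1$ and stopped when it becomes positive, one replaces $\mu$ by $\nu$.

This already settles the infinite case, which is $\theta=1$ and $\mu+\nu\le1$. Indeed, the values of $\log L^{\a+q}$ at the successive upward crossings form a random walk. By \eqref{Green}, its mean step is
$$\pi\b\,(\cot(\pi\mu)+\cot(\pi\nu))=\frac{\pi\b\sin\pi(\mu+\nu)}{\sin(\pi\mu)\sin(\pi\nu)}\ge0.$$
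So the walk is positive infinitely often. Each time this happens, scaling shows that the next positive phase adds to $\cA_1$ at least an independent copy of $a\,\cA(\a,\rho,q)$. Hence $\cA_1=+\infty$ a.s.

In all other cases $\nu'>0$, which we assume henceforth. Then $\mu'=1$ if and only if $\theta=1$. Introduce the matrices
$$\bH(s)=\begin{pmatrix}\sin\pi(\mu-\b s)&-\theta\sin(\pi\mu)\\-\sin(\pi\nu)&\sin\pi(\nu-\b s)\end{pmatrix},\qquad\bD=\begin{pmatrix}a&0\\0&b\end{pmatrix}.$$
By \eqref{prime}, $\det\bH(s)=\sin\pi(\mu'-\b s)\sin\pi(\nu'-\b s)$. Taking $\b s=\mu'$ gives
\begin{equation}\label{uv}
\sin(\pi u)\sin(\pi v)=\theta\sin(\pi\mu)\sin(\pi\nu).
\end{equation}

The process $L$ killed at $\zeta=T_N$ is Markov on $\rl\setminus\{0\}$, since it survives each downward crossing independently with probability $\theta$. Let $Gf(x)=\esp_x[\int_0^\zeta f(L_t)dt]$. We identify a column vector ${\bf w}=(w_+,w_-)$ with the function equal to $w_\pm$ on $\{\pm x>0\}$.

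\begin{LEM}\label{LemG}
For $0<\Re s<\g$ and every vector ${\bf w}$, one has, with absolute convergence,
$$G\big(|x|^{z-\a}\,{\bf w}\big)=|x|^z\,\Lambda(s)^{-1}\bH(s)^{-1}{\bf w}.$$
\end{LEM}

\begin{proof}
Write $\bH={\bf\Delta}-{\bf O}$, where ${\bf\Delta}$ is the diagonal part. By \eqref{Green}, scaling and the strong Markov property, the time interval between the $n$-th and the $(n+1)$-th changes of sign contributes $|x|^z\Lambda^{-1}({\bf\Delta}^{-1}{\bf O})^n{\bf\Delta}^{-1}{\bf w}$. For real $s\in(0,\g)$, the matrix $({\bf\Delta}^{-1}{\bf O})^2$ is the identity times the number
$$\frac{\theta\sin(\pi\mu)\sin(\pi\nu)}{\sin\pi(\mu-\b s)\sin\pi(\nu-\b s)},$$
which lies in $[0,1)$ because $\det\bH(s)>0$. So the series converges and has the stated sum. The complex case follows by domination.
\end{proof}

\subsection{A verification lemma}

Set $m(s)=\esp[\cA(\a,\rho',q)^s]$, which is finite for $-1<\Re s<\mu'/\b$ by \eqref{LS1} and \eqref{LS2}. For the process with parameters $(\a,\rho')$, take expectations in
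$$\Big(\int_0^TL_t^q\,dt\Big)^s=s\int_0^TL_t^q\Big(\int_t^TL_r^q\,dr\Big)^{s-1}dt.$$
The Markov property and \eqref{Green} give the classical recurrence
\begin{equation}\label{Recm}
\Lambda(s)\sin\pi(\mu'-\b s)\,m(s)=s\,m(s-1),\qquad0<\Re s<\mu'/\b.
\end{equation}

\begin{LEM}\label{LemV}
Let $\br=(r_+,r_-)$ be analytic on the strip $-1<\Re s<\g$ and bounded on its closed substrips. Assume that $\br(0)=(1,1)$ and
\begin{equation}\label{Rec}
\bH(s)\,\br(s)=\sin\pi(\mu'-\b s)\,\bD\,\br(s-1)
\end{equation}
for $0<\Re s<\g$. If $r_+(s)=\esp[{\bf Y}^s]$ for some positive variable ${\bf Y}$, then $\cA_\theta\elaw\cA(\a,\rho',q)\times{\bf Y}$ under $\pb_1$. The same holds for $r_-$ under $\pb_{-1}$.
\end{LEM}

\begin{proof}
Put $\bM=m\,\br$. By \eqref{Recm} and \eqref{Rec},
\begin{equation}\label{RecM}
\Lambda(s)\bH(s)\bM(s)=s\,\bD\,\bM(s-1).
\end{equation}
Fix $0<\eta<\min(1,\g)$ and define
$$U(x)=\frac1{2\pi\ii}\int_{\Re s=\eta-1}\Ga(-s)\,|x|^z\,\bM(s)\,ds.$$
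The function $\bM$ is bounded for $\eta-1\le\Re s\le\eta$, and $\Ga(-s)$ decays exponentially there. Moving the contour across the pole at zero, we find
$$1-U(x)=\frac1{2\pi\ii}\int_{\Re s=\eta}\frac{\Ga(1-s)}s\,|x|^z\,\bM(s)\,ds.$$
Replacing instead $s$ by $s-1$ in the definition of $U$, we find
$$V(x)U(x)=\frac1{2\pi\ii}\int_{\Re s=\eta}\Ga(1-s)\,|x|^{z-\a}\,\bD\,\bM(s-1)\,ds.$$
In particular $V|U|$ is bounded by a multiple of $|x|^{(\a+q)\eta-\a}$. Lemma \ref{LemG}, Fubini's theorem and \eqref{RecM} now show that
$$G(V|U|)<\infty\qquad\text{and}\qquad G(VU)=1-U.$$
Let $A_t=\int_0^tV(L_r)dr$, which is finite for $t<\zeta$. By the Markov property and Fubini's theorem again,
\begin{align*}
\esp_x\Big[\int_0^\zeta e^{-A_t}\,V(L_t)(1-U(L_t))\,dt\Big]&=\esp_x\Big[\int_0^\zeta e^{-A_t}\,V(L_t)\int_t^\zeta(VU)(L_r)\,dr\,dt\Big]\\
&=\esp_x\Big[\int_0^\zeta(1-e^{-A_r})\,(VU)(L_r)\,dr\Big],
\end{align*}
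all integrals being absolutely convergent. The terms containing $e^{-A}VU$ cancel, and what remains is $1-\esp_x[e^{-A_\zeta}]=G(VU)(x)$. Hence $\esp_x[e^{-\cA_\theta}]=U(x)$.

For $x>0$, scaling gives $\esp_x[e^{-\cA_\theta}]=\esp_1[\exp(-x^{\a+q}\cA_\theta)]$. On the other hand, Mellin inversion of Euler's integral gives
$$U(x)=\esp[\exp(-x^{\a+q}\cA(\a,\rho',q)\,{\bf Y})].$$
The two Laplace transforms therefore agree on $(0,\infty)$. The argument for $x<0$ is identical.
\end{proof}

\subsection{Solving the matrix equation}

Let $R_\pm(s)=\int_\rl e^{st}p_\pm(t)\,dt$. By \eqref{Asy}, both $p_+$ and $p_-$ are of order $e^{-\nu't/\b}$ at $+\infty$ and of order $e^{(2+\b-\mu')t/\b}$ at $-\infty$. So $R_\pm$ are analytic for $\mu'-2-\b<\b\Re s<\nu'$, and bounded on closed substrips. The next lemma is the main step.

\begin{LEM}\label{LemS}
For $\mu'-2<\b\Re s<\nu'$,
\begin{align*}
\sin\pi(\mu-\b s)\,R_+(s)-a\sin\pi(\mu'-\b s)\,R_+(s-1)&=\sqrt{a/b}\,\sin(\pi v)\,R_-(s),\\
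\sin\pi(\nu-\b s)\,R_-(s)-b\sin\pi(\mu'-\b s)\,R_-(s-1)&=\sqrt{b/a}\,\sin(\pi u)\,R_+(s).
\end{align*}
\end{LEM}

\begin{proof}
Exchanging $(a,\mu,u)$ with $(b,\nu,v)$ exchanges $p_+$ with $p_-$, so it suffices to prove the first identity. By analyticity we may take $s$ real. Write $t_a=t-\log a$ and $t_b=t-\log b$. The left-hand side is the imaginary part of
$$e^{-\ii\pi\b s}\int_\rl e^{st}g(t)\,dt,\qquad\text{where}\quad g(t)=e^{\ii\pi\mu}\big(1-e^{\ii\pi u-t_a}\big)p_+(t).$$
Since $1-e^{\ii\pi u-t_a}=-2\ii\,e^{(\ii\pi u-t_a)/2}\sin\frac{\pi u+\ii t_a}2$, formula \eqref{R1} yields
$$g(t)=-\ii\,e^{\ii\pi(\mu+u/2)}\,e^{\kappa t-t_a/2}\,K_{u+\b}(t_a-\ii\pi\b)\,K_{v+\b}(t_b).$$
As $u,v>0$, this function is analytic on the closed strip $0\le\Im t\le\pi\b$. By \eqref{Asy}, $e^{st}g(t)$ decays exponentially at both ends of that strip. Cauchy's theorem gives
$$e^{-\ii\pi\b s}\int_\rl e^{st}g(t)\,dt=\int_\rl e^{st}g(t+\ii\pi\b)\,dt.$$
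The value of $\kappa$ is such that $\mu+u/2+\b(\kappa-1/2)=1+v/2$. Applying \eqref{R1} to $K_{v+\b}(t_b+\ii\pi\b)$, we obtain
\begin{align*}
g(t+\ii\pi\b)&=2\ii\,e^{\ii\pi v/2}\,e^{-t_a/2}\sin\Big(\frac{\pi v-\ii t_b}2\Big)\,p_-(t)\\
&=e^{-t_a/2}\big(e^{\ii\pi v+t_b/2}-e^{-t_b/2}\big)\,p_-(t).
\end{align*}
For real $t$, the imaginary part of this is $\sqrt{a/b}\,\sin(\pi v)\,p_-(t)$.
\end{proof}

\subsection{End of the proof}

Put $\chi=\sqrt{a/b}\,\sin(\pi\nu)/\sin(\pi u)$. By Lemma \ref{LemS} and \eqref{uv}, the vector $\bR=(R_+,\chi R_-)$ solves \eqref{Rec} for $\mu'-2<\b\Re s<\nu'$. It remains to meet the condition at $s=0$.

\subsubsection{The case $\theta<1$}

Let $\bJ={\rm diag}(1,-1)$. Since $\bH(s-1/\b)=-\bJ\bH(s)\bJ$ and $\bJ$ commutes with $\bD$, the function $\bJ\bR(s-1/\b)$ is a second solution. Consequently
$$\tilde\bR(s)=\bR(s)+c\,\bJ\bR(s-1/\b)$$
is analytic for $\mu'-1-\b<\b\Re s<\nu'$ and solves \eqref{Rec} for $\mu'-1<\b\Re s<\nu'$. Because $\mu'<1$, these strips contain $s=-1$ and $s=0$ respectively. The second row of \eqref{Rec} at $s=0$ reads
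\begin{equation}\label{Zero}
\sin(\pi\nu)\big(\tilde R_-(0)-\tilde R_+(0)\big)=b\sin(\pi\mu')\,\tilde R_-(-1).
\end{equation}
The constant $c=R_-(-1)/R_-(-1-1/\b)$ of the Theorem makes the right-hand side vanish. Thus $\br=\tilde\bR/\tilde R_+(0)$ satisfies the assumptions of Lemma \ref{LemV}. Its first coordinate is the Laplace transform of the probability density proportional to $(1+ce^{-t/\b})p_+(t)$. This proves Part (b).

\subsubsection{The case $\theta=1$}

Here $\mu'=1$, so \eqref{Zero}, written for $\bR$ itself, gives $\chi R_-(0)=R_+(0)$. Lemma \ref{LemV} applies with $r_\pm=R_\pm/R_\pm(0)$, and we only have to check that $R_+(0)={\mathcal Z}$.

We now have $\nu'=1-u-v=1+\b-\omega$ and $\kappa=\omega/2\b$. Also $R_+(0)=a^\kappa W(\log(b/a))$, where
$$W(\ell)=\int_\rl e^{\kappa t}K_u(t)K_{v+\b}(t-\ell)\,dt.$$
Let $s$ be real, $y=\b s+u/2$, and suppose $|y|<\nu'/2$. The Laplace transform $\int_\rl e^{s\ell}W(\ell)d\ell$ equals $\hat K_u(\kappa+s)\hat K_{v+\b}(s)$. When \eqref{Fourier} is applied to this product, the four values of $S$ which depend on $s$ are taken at the positive points
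$$\b+\frac{1+v}2+\b s,\qquad\frac{\nu'}2-y,\qquad\frac{\nu'}2+y,\qquad\frac{1-v}2-\b s.$$
The first and the last add up to $1+\b$, so the corresponding factors cancel by \eqref{S}. Using \eqref{Fourier} once more,
$$\int_\rl e^{s\ell}W(\ell)\,d\ell=\frac{2\pi\sqrt\b\,S(\omega)}{S(u)S(v+\b)}\;\hat K_\omega\Big(s+\frac u{2\b}\Big).$$
Hence $W(\ell)$ is the same constant times $e^{u\ell/2\b}K_\omega(\ell)$, and $R_+(0)={\mathcal Z}$. This proves Part (a). \qed

\begin{REM}
One has $\pb[{\bf Y}>x]\sim c_0\,x^{-\g}$ for some $c_0>0$, whereas $m$ is finite up to $\mu'/\b>\g$. Breiman's lemma then gives $\pb[\cA_\theta>x]\sim c_0\,m(\g)\,x^{-\g}$ as $x\to\infty$.
\end{REM}

\section{Proof of the Corollaries}

In this section $\theta=1$, so that $u=1-\mu$, $v=1-\nu$ and $\b\g=|\a-1|$.

\subsection{Proof of Corollary \ref{Even}}

Here $a=b=1$, $\omega=2n+2$ and $\kappa=(n+1)/\b$. For real $t$, put $w=u/2-\ii t/2\pi$. Then $K_u(t)K_{v+\b}(t)$ is the squared modulus of
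$$\frac1{S(w)S(n+1-w)}=\frac{S(w-n+\b)}{S(w)}=\frac{\prod_{j=1}^n2\sin(\pi(w-j)/\b)}{2\sin\pi(w-n)},$$
where we used \eqref{S}. Since $|2\sin(x+\ii x')|^2=2\cosh2x'-2\cos2x$, the change of variable $y=e^t$ gives the density of ${\bf Y}$. The other factor is \eqref{LS1} with $\a\hr=1$. \qed

\subsection{Proof of Corollary \ref{Signed}}

For real $\ell\ne0$, Part (a) of the Theorem with weights $(1,e^\ell)$ says that $\esp[(\cA^++e^\ell\cA^-)^s]$ equals the right-hand side of the Corollary. By dominated convergence, this expectation is analytic for $0<\Im\ell<\pi$ and continuous up to the boundary, the argument of $\cA^++e^\ell\cA^-$ being taken in $[0,\pi]$.

The poles of the integrand lie on the vertical lines through $0$ and $\ell$, and differ from these two points. For $\Re\ell\ne0$, the contour ${\mathcal C}_\ell$ meets these lines at $0$ and $\ell$ only. By \eqref{Asy} and Cauchy's theorem, it can be kept fixed when $\ell$ varies slightly. So the right-hand side is analytic in each of the half-planes $\pm\Re\ell>0$, and the identity extends to $\Im\ell=\pi$. The last assertion follows by dominated convergence. \qed

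\subsection{Proof of Corollary \ref{Arcsine}}

Denote the left-hand side of (a) by $\Phi(a,b)$. Let ${\bf n}$ be the excursion measure of $L$ away from zero, and $g_\lambda$ the resolvent density of $L$. The $\lambda$-discounted occupation density under ${\bf n}$ is $g_\lambda(x)/g_\lambda(0)$; see Chapters IV and V in \cite{Be}. This ratio is the Laplace transform of the hitting time of $x$, and it increases to $1$ as $\lambda\downarrow0$. So the occupation measure under ${\bf n}$ is Lebesgue measure. With $A$ as in the proof of Lemma \ref{LemV}, the exponential formula and the Markov property under ${\bf n}$ give
$$\Phi(a,b)={\bf n}(1-e^{-A_\tau})={\bf n}\Big(\int_0^\tau V(L_t)\,e^{-(A_\tau-A_t)}dt\Big)=\int_\rl V(x)\,\esp_x[e^{-\cA_1}]\,dx.$$
Now $(1+q)/\b=1-\g\in(0,1)$, and $\esp_{\pm1}[\cA_1^s]=m(s)r_\pm(s)$ by Lemma \ref{LemV}. By scaling,
\begin{equation}\label{Phi}
\Phi(a,b)=\frac{\Ga(1-\g)}\b\,m(\g-1)\,(ar_++br_-)(\g-1).
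\end{equation}
Adding the two rows of \eqref{Rec} yields
\begin{multline}\label{Sum}
\sin(\pi\b s)\,(ar_++br_-)(s-1)=\big(\sin\pi(\mu-\b s)-\sin(\pi\nu)\big)r_+(s)\\+\big(\sin\pi(\nu-\b s)-\sin(\pi\mu)\big)r_-(s).
\end{multline}
Let $s\uparrow\g$. After division by $\g-s$, the two brackets tend to $-\pi\b\cos(\pi\nu)$ and $-\pi\b\cos(\pi\mu)$. By \eqref{Asy} and \eqref{S},
$$(\g-s)\,r_+(s)\;\longrightarrow\;\frac{a^{\frac{1+\b-u}{2\b}}\,b^{\frac{1-v}{2\b}}}{\mathcal Z}=\frac{\sin(\pi\mu)}{\pi\sqrt\b}\,\Theta,\qquad\Theta=\frac{S(\a-1)}{S(\mu)S(\nu)}\cdot\frac{(ab)^{\g/2}}{K_\omega(\log(a/b))}.$$
By symmetry, $(\g-s)r_-(s)\to\Theta\sin(\pi\nu)/(\pi\sqrt\b)$. The right-hand side of \eqref{Sum} thus tends to $\sqrt\b\,\Theta\sin\pi(\a-1)$. Hence $(ar_++br_-)(\g-1)=\sqrt\b\,\Theta$, and (a) follows from \eqref{Phi}.

Since $\omega=2+q>1$, the formula in (a) extends by analyticity and continuity to non-zero $a,b$ with non-negative real parts. Put $\ell=\log(a/b)$ for $a,b>0$. By \eqref{R2} and the equality $\omega-1=\b(1-\g)$, we get for $\lambda>0$
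$$\Phi(-\ii\lambda a,\ii\lambda b)=\frac{C\lambda^\g(ab)^{\g/2}}{2\cos\big(\frac{\pi\g}2-\frac{\ii\ell}{2\b}\big)K_{\omega-1}(\ell)}=C'\lambda^\g\Big(1-\ii\tan\frac{\pi\g}2\,\tanh\frac\ell{2\b}\Big),$$
with $C'>0$ independent of $\lambda$. So $aZ^+-bZ^-$ is strictly $\g$-stable with skewness $\tanh(\ell/2\b)$. Taking $e^\ell=y^{-\b}$ in Zolotarev's formula for the positivity parameter,
$$\pb_0[Z^+/Z^->y^\b]=\frac12-\frac1{\pi\g}\arctan\Big(\frac{y-1}{y+1}\,\tan\frac{\pi\g}2\Big).$$
Differentiating in $y$ gives (b). \qed

\section{Further remarks}

\subsection{The boundary cases}\label{Boundary}

If $q=-\a$, scaling shows that the successive phases of constant sign give independent contributions. By Part (b)-(ii) of the Theorem in \cite{LS}, these are exponential variables, with mean $\pi a/(\Ga(\a)\sin\pi\a\hr)$ for a positive phase and $\pi b/(\Ga(\a)\sin\pi\a\rho)$ for a negative one. The variable $\cA_\theta$ is the sum of $N$ variables of the first kind and $N-1$ of the second.

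If $L$ has no negative jumps, it stays positive before $\tau$, and $\cA_1=a\,\cA(\a,\rho,q)$.

If $L$ has no positive jumps, it changes sign exactly once before $\tau$. By \cite{LS}, the negative phase makes $\cA_1$ infinite unless $(\a-1)(\a+q)>0$. In that case $\nu=1$, and Part (a) of the Theorem remains true with $v=0$. Indeed, Lemmas \ref{LemG} and \ref{LemV} hold with the same proofs, the matrix $\bH$ being triangular. To get a solution of \eqref{Rec}, let $\nu\uparrow1$ with $\mu,\b,a,b$ fixed. The density $p_+/{\mathcal Z}$ converges together with its Laplace transform. The normalized density of $p_-$ carries the factor $S(v)\to0$ and concentrates at $\log b$, so that $r_-(s)\to b^s$. The limit of $\br$ satisfies the assumptions of Lemma \ref{LemV}.

\subsection{Proof of the Proposition}

\subsubsection{The case $\a\ge1$}

Up to a linear time change, $L=1+P+\eps^{1/\a}Q$, where $P$ and $Q$ are independent, start from zero and do not depend on $\rho$. For $\a>1$, the process $P$ is spectrally positive stable, $Q$ is distributed as $-P$, and $\eps=\sin(\pi\a\hr)/\sin(\pi\a\rho)$. For $\a=1$, one has $P_t=-t$, the process $Q$ is symmetric Cauchy, and $\eps=\tan(\pi\rho)$. In both cases $\eps\to0$ as $\rho\downarrow1-1/\a$, and the passage time of $P$ below $-y$ has Laplace transform $e^{-y\lambda^{1/\a}}$.

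Set $\phi(\lambda)=\esp[e^{-\lambda T}]$ and fix $\delta\in(0,1)$. The event $\{\eps^{1/\a}\sup_{t\le2}|Q_t|<\delta\}$ has probability $1-O(\eps)$. On this event, $T\wedge2$ lies between the passage times of $P$ below $-1+\delta$ and $-1-\delta$, both truncated at $2$. Hence, uniformly in $\lambda$,
$$(1-O(\eps))\big(e^{-(1+\delta)\lambda^{1/\a}}-e^{-2\lambda}\big)\le\phi(\lambda)\le e^{-(1-\delta)\lambda^{1/\a}}+e^{-2\lambda}+O(\eps).$$
Moreover, there is $c_1>0$ such that for $\lambda\ge1\ge\eps$,
$$\phi(\lambda)\ge e^{-1}\,\pb[P_{1/\lambda}\le0]\;\pb[\eps^{1/\a}Q_{1/\lambda}<-1]\ge c_1\eps/\lambda.$$
Put $n=\log(1/\eps)$. Since $\delta$ is arbitrary, these three bounds show that for every $x>0$,
$$-\frac1n\log\phi(n^\a x)\;\longrightarrow\;\min(x^{1/\a},1)\qquad\text{as }\eps\to0.$$
If $T$ were infinitely divisible along a sequence $\eps\to0$, the left-hand side would be a Bernstein function of $x$. A finite pointwise limit of Bernstein functions is a Bernstein function, hence smooth on $(0,\infty)$; see Chapter 3 in \cite{SSV}. The above limit is not smooth, which proves (a).

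\subsubsection{The case $\a\le1/2$}

By Kristiansen's theorem \cite{Kr}, every scale mixture of the Gamma law with shape parameter $2$ is infinitely divisible. We show that $T$ is such a mixture. By Corollary 4 (a) in \cite{LS}, the passage time for $\rho>1/2$ is the one for $\rho=1/2$ multiplied by an independent variable. So we may assume $\rho=1/2$.

Let $\vartheta=(2-\a)\pi/8$. By \cite{KMR}, or Theorem 1 in \cite{KK},
$$\pb[T>t]=\frac{\sqrt{2\a}}\pi\int_0^\infty e^{-t\lambda^\a}F(\lambda)\,\frac{d\lambda}\lambda,\qquad F(\lambda)=\sin(\lambda+\vartheta)-h(\lambda),$$
where $h$ is completely monotone and $h(0)=\sin\vartheta$. Setting $I(x)=\int_0^x\lambda^{\a-1}F(\lambda)d\lambda$ and integrating by parts, we see that $T$ has density
$$f(t)=\frac{\sqrt{2\a}}\pi\int_0^\infty t\,e^{-ty}\,I(y^{1/\a})\,dy.$$
It is therefore enough to prove $I\ge0$.

The limit $I(\infty)$ exists in $[-\infty,\infty)$, and it equals $\pi f(0+)/\sqrt{2\a}$ by Abel's theorem. Since $\pb[T\le t]\ge\pb[L_t<0]\sim t\,\Ga(\a)\sin(\pi\a/2)/\pi$ as $t\to0$,
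$$I(\infty)\ge\Ga(1+\a)\cdot\frac{\sin(\pi\a/2)}\a\cdot\frac1{\sqrt{2\a}}\ge0.88\,\sqrt2>1.2.$$
On $[0,\pi/2]$ we have $F(\lambda)\ge\sin(\lambda+\vartheta)-\sin\vartheta\ge0$ because $\vartheta\le\pi/4$, so $I\ge0$ there. For $x\ge\pi/2$, the positivity of $h$ and an integration by parts give
$$I(x)\ge I(\infty)-\int_x^\infty\lambda^{\a-1}\sin(\lambda+\vartheta)\,d\lambda\ge1.2-x^{\a-1}\big(1+\cos(x+\vartheta)\big).$$
The subtracted term is at most $1$ for $\pi/2\le x\le\pi$, where the cosine is non-positive. It is at most $2/\sqrt\pi<1.2$ for $x\ge\pi$. This proves (b). \qed

\end{document}
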